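\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}\,}
\newcommand{\Sp}{\mathrm{Sp}\,}

\begin{document}

\title{Gradient structure of quasispecies dynamics and reversibility of mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mutation matrices for which the quasispecies system of Gafiychuk and Prykarpatsky is a gradient flow in every fitness landscape, the metric and the potential being arbitrary. They are exactly the matrices in detailed balance. The criterion is stable. Near detailed balance, the least Hamiltonian part that the worst landscape forces on the flow agrees with the sector constant of the mutation process up to the factor $5(n-1)$, where $n$ is the number of types, and a factor of order $\log n$ cannot be avoided. The flow itself is never Hamiltonian.

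\noindent\textbf{keywords}: quasispecies dynamics, gradient dynamical system, Hamiltonian systems, detailed balance, sector condition.
\end{abstract}

\section{Introduction}

The subject of this article is the geometry of an evolving population of replicating molecules. Such populations have been described by quasispecies equations since the work of Eigen \cite{eigen}, and a basic question about these equations is whether evolution follows a steepest descent. Gafiychuk and Prykarpatsky \cite{gp} studied this question for the system
\begin{equation}
dx_j/dt=\sum_{k=1}^n\bigl(a_{jk}R_k(x)x_k-a_{kj}R_j(x)x_j\bigr)  \label{model}
\end{equation}
on the simplex $S_{n-1}=\{x\in\mathbb{R}^n_+:\sum_jx_j=1\}$. Here $a_{jk}\ge0$ describes the mutation of type $k$ into type $j$, and the fitnesses $R_j$ form the \emph{landscape}. They wrote (\ref{model}) in Lax form and gave an implicit sufficient condition for it to be a double bracket gradient flow. They also asserted that the flow is then Hamiltonian or Poisson. We shall give an explicit condition on $A=(a_{jk})$ which is both necessary and sufficient, and measure what happens when it fails.

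Throughout, $n\ge3$, the matrix $A$ is irreducible, and the $R_j$ are positive and $C^1$ on $S_{n-1}$. Put $L=A-\diag(\sum_ka_{kj})$, and let $\pi>0$ be the probability vector with $L\pi=0$. The stationary flux matrix
\[
E=-L\,\diag(\pi)=E_s+E_a
\]
has zero row and column sums and nonpositive off-diagonal entries. The subscripts $s$ and $a$ denote symmetric and skew-symmetric parts, and a star will denote the conjugate transpose. With $b_{jk}=e_j-e_k$ we have
\begin{equation}
E_s=\sum_{j<k}c_{jk}\,b_{jk}b_{jk}^*,\qquad c_{jk}=\tfrac12(a_{jk}\pi_k+a_{kj}\pi_j),  \label{es}
\end{equation}
so $E_s$ is positive definite on the tangent space $T=\{\nu:\sum_j\nu_j=0\}$. \emph{Detailed balance} is the condition $a_{jk}\pi_k=a_{kj}\pi_j$, that is $E_a=0$. Its violation is measured by the \emph{sector constant}
\[
\kappa=\|E_s^{-1/2}E_aE_s^{-1/2}\|,
\]
the operator norm being taken on $T$.

For a constant landscape put $r=\diag(R_j/\pi_j)$. Then (\ref{model}) reads $dx/dt=-Erx$. We call the spectrum of $Er$ on $T$ the \emph{relaxation spectrum}. If $Er\nu=\lambda\nu$ with $0\ne\nu\in T\otimes\mathbb{C}$, then $f=r\nu$ is not a constant vector and
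\begin{equation}
f^*Ef=\lambda\sum_j|f_j|^2/r_j,  \label{ray}
\end{equation}
so that $\re\lambda>0$. The second quantity we need is
\[
\omega=\sup\frac{|\im\lambda|}{\re\lambda},
\]
where $\lambda$ runs over the relaxation spectra of all constant landscapes. Both $\kappa$ and $\omega$ depend on $A$ alone.

Much is known about gradient structures of related systems. Hofbauer \cite{hof} showed that the selection--mutation equation is a gradient flow in the Shahshahani metric when mutation rates depend only on the target type. Under detailed balance, Markov chains and their mean-field versions are gradient flows of a free energy \cite{maas,mielke,chlz,efls}. The closest earlier result is due to Dietert \cite{dietert}. He proved that a given chain is a gradient flow \emph{of the relative entropy} exactly when it is in detailed balance, and a gradient flow of \emph{some} function exactly when its generator is real diagonalizable. Brooks and Maas \cite{bm} treat nonlinear fields with a prescribed function. Many irreversible generators have real spectrum \cite{andrieux}, so these results give no obstruction in terms of $A$ once the function is free. Work on oscillations in Markov networks bounds $|\im\lambda|/\re\lambda$ or $\kappa$ from above \cite{oik,xu,koi,jia}, whereas an obstruction requires a bound from below.

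We prove that (\ref{model}) is gradient in every constant landscape, for some metric and some function, if and only if $A$ is in detailed balance (Statement 6). The quantitative form of this result is
\[
\frac{\min\{\kappa,1/3\}}{5(n-1)}\le\omega\le\kappa
\]
(Statement 8), where $\omega$ turns out to be the least Hamiltonian part of the flow in the worst landscape. For $n=3$ one has $\omega=\kappa$, while in general $\omega$ can be as small as $C\kappa/\log n$ (Statement 9).

\section{Vector field analysis: gradient and Hamiltonian parts}

Let $X$ be the right-hand side of (\ref{model}). We work on the open simplex and identify differentials with vectors of $T$. The Hamiltonian question has a complete negative answer.

\medskip\noindent\textbf{Statement 1.} \emph{Whatever the landscape, there is no $C^1$ function $H$ and no field $\Omega$ of skew-symmetric operators such that $X=\Omega\,dH$ on the open simplex.}

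\medskip\noindent\emph{Proof.} There are constants $c,C>0$ such that $dx/dt\ge(cA-C)x$ componentwise. The matrix $e^{cA}$ has positive entries. Hence there is $\varepsilon>0$ such that every solution on the simplex satisfies
\begin{equation}
\min_jx_j(t+1)\ge2\varepsilon .  \label{pers}
\end{equation}
In particular the compact set $\Gamma=\{\min_jx_j=\varepsilon\}$ contains no equilibrium.

The trajectory through any point of the neighbourhood $\{0<\min_jx_j<2\varepsilon\}$ of $\Gamma$ meets $\Gamma$. If $\min_jx_j\le\varepsilon$, this happens forward in time by (\ref{pers}). Otherwise it happens backward in time, since by (\ref{pers}) the backward solution cannot stay in $\{\min_jx_j\ge\varepsilon\}$ for a unit of time.

Suppose $X=\Omega\,dH$. Then $H$ is constant on trajectories, so a maximum point of $H|_\Gamma$ is a local maximum point of $H$. There $dH=0$ and hence $X=0$, a contradiction. $\square$

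\medskip
Thus the Hamiltonian assertion of \cite{gp} fails for irreducible $A$. The two-form used there has the value $\Sp(P[Y,Z])$ on tangent matrices $Y,Z$, and this vanishes when $P,Y,Z$ are real and symmetric.

What one can ask for is a gradient part and a Hamiltonian part together. By a \emph{splitting} of a vector field $X$ we mean a representation
\[
X=-(K+\Omega)\,dF,
\]
where $F$ is $C^1$, and $K$ and $\Omega$ are continuous fields of operators on $T$, with $K$ symmetric positive definite and $\Omega$ skew-symmetric. The \emph{ratio} of the splitting is $\sup_x\|K^{-1/2}\Omega K^{-1/2}\|$. The field is \emph{gradient} if it has a splitting with $\Omega=0$, the metric then being $K^{-1}$. We do not impose the Jacobi identity, which only strengthens our lower bounds. The operators $\Omega$ that we construct are constant and therefore satisfy it.

In a constant landscape one always has
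\begin{equation}
X=-(E_s+E_a)\,dF,\qquad F=\tfrac12\sum_jr_jx_j^2 ,  \label{canon}
\end{equation}
a splitting of ratio $\kappa$. The next statement says how far it can be improved. It extends the linearization argument of \cite{dietert}.

\medskip\noindent\textbf{Statement 2.} \emph{(i) Let a $C^1$ field vanish at $\bar x$ and have an invertible derivative $-Q$ there. Then the ratio of every splitting is at least $|\im\lambda|/|\re\lambda|$ for each eigenvalue $\lambda$ of $Q$.}

\emph{(ii) In a constant landscape, the infimum of the ratios of all splittings of (\ref{model}) equals the maximum of $|\im\lambda|/\re\lambda$ over the relaxation spectrum. In particular $\omega\le\kappa$.}

\medskip\noindent\emph{Proof.} (i) Let $K_0,\Omega_0$ be the values at $\bar x$, and put $H=(K_0+\Omega_0)^{-1}Q$. As $\varepsilon\to0$, the differentials $\varepsilon^{-1}dF(\bar x+\varepsilon y)$ converge locally uniformly to $Hy$. So $y\mapsto Hy$ is a differential and $H$ is symmetric. If $Q\nu=\lambda\nu$ and $\xi=H\nu\neq0$, then
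\[
\xi^*K_0\xi+\xi^*\Omega_0\xi=\lambda\,\nu^*H\nu .
\]
The first term is positive, the second is imaginary, and $\nu^*H\nu$ is real. Hence $|\im\lambda|/|\re\lambda|=|\xi^*\Omega_0\xi|/\xi^*K_0\xi$, which is at most the ratio.

(ii) The lower bound is (i). For the upper bound take affine coordinates $y$, centred at the equilibrium, in which $Q=Er|_T$ has real Jordan form with a small nilpotent part. Put $F=|y|^2/2$, $K=Q_s$ and $\Omega=Q_a$. As the nilpotent part is scaled to zero, the ratio tends to $\max|\im\lambda|/\re\lambda$. Comparison with (\ref{canon}) gives $\omega\le\kappa$. $\square$

\medskip
So $\omega$ is the least relative size of the Hamiltonian part in the worst constant landscape.

We now record the known constructions that apply under detailed balance. Call a landscape \emph{potential} if $R_j=\exp(\partial V/\partial x_j)$ for a smooth function $V$. Constant landscapes are potential. Along with (\ref{model}) we consider the Crow--Kimura equation \cite{ck}
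\begin{equation}
dx/dt=(L+Z)x-\Bigl(\sum_jz_jx_j\Bigr)x,\qquad Z=\diag(z_j),\quad z_j\in\mathbb{R}.  \label{ck}
\end{equation}

\noindent\textbf{Statement 3.} \emph{Under detailed balance, (\ref{model}) is gradient in every potential landscape and (\ref{ck}) is gradient for every $Z$. The metrics and functions are smooth.}

\medskip\noindent\emph{Proof.} For (\ref{model}) we use the logarithmic mean, as in \cite{maas,mielke,efls}. Put $\xi_j=\log(x_jR_j/\pi_j)$ and $F=\sum_jx_j\log(x_j/\pi_j)+V$. Then $\xi$ and $dF$ differ by a constant vector. By (\ref{es}),
\[
X=-\sum_{j<k}c_{jk}(e^{\xi_j}-e^{\xi_k})b_{jk}=-K\,dF,
\]
where
\[
K=\sum_{j<k}c_{jk}\int_0^1e^{\theta\xi_j+(1-\theta)\xi_k}d\theta\;\,b_{jk}b_{jk}^* .
\]
For (\ref{ck}), let $\Pi=\diag(\pi)$. The matrix $D=\Pi^{-1/2}(L+Z)\Pi^{1/2}$ is symmetric. With $y=\Pi^{-1/2}x$, the projector $P=yy^*/|y|^2$ obeys
\begin{equation}
dP/dt=DP+PD-2PDP=[[D,P],P].  \label{db}
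\end{equation}
This is Brockett's double bracket flow \cite{brockett}, the gradient ascent of $\Sp(DP)$ on projective space. The map $x\mapsto P$ is a diffeomorphism onto an open subset of that space. $\square$

\medskip
For constant landscapes in detailed balance, (\ref{model}) also takes the form (\ref{db}), with $y=r^{1/2}x$ and $D=-r^{1/2}Er^{1/2}$. This is the representation sought in \cite{gp}, with $r_j^{1/2}x_j$ in place of $\sqrt{x_j}$.

\section{Spectral properties}

We turn to the converse. Let $G$ be the inverse of $E$ on $T$, and write $G(\nu,\nu')=\nu^*G\nu'$ for real $\nu,\nu'\in T$. This is the Green form of Doyle and Steiner \cite{ds}, and
\[
\rho_{jk}=G(b_{jk},b_{jk})
\]
is the commute time between $j$ and $k$.

Put $J=E_s^{-1/2}E_aE_s^{-1/2}$. The operator
\begin{equation}
\widehat G=E_s^{1/2}GE_s^{1/2}=(I+J)^{-1}  \label{ghat}
\end{equation}
is normal. Its eigenvalues are $1/(1+i\sigma)$, where $i\sigma$ runs over the spectrum of $J$. Hence $G_s$ is positive definite, and $\kappa$ is the least constant in the inequality
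\begin{equation}
|G_a(\nu,\nu')|\le\kappa\sqrt{G(\nu,\nu)G(\nu',\nu')}.  \label{kg}
\end{equation}

We have $(E\phi)_j=\sum_ka_{jk}\pi_k(\phi_j-\phi_k)$. By irreducibility, a nonconstant $\phi$ attains its maximum at some index where $E\phi>0$, and its minimum at some index where $E\phi<0$. The same maximum principle holds for $E^*$. Thus $\phi=Gb_{jk}$ and $\phi=G^*b_{jk}$ both satisfy $\phi_k\le\phi_l\le\phi_j$ for all $l$. Consequently, for any difference $\nu$ of two probability vectors,
\begin{equation}
|G(\nu,b_{jk})|\le\rho_{jk},\qquad|G(b_{jk},\nu)|\le\rho_{jk},\qquad G(b_{lk},b_{jk})\ge0 .  \label{max}
\end{equation}
The last inequality gives the triangle inequality $\rho_{jl}\le\rho_{jk}+\rho_{kl}$.

For a set $U$ of at least two types, let $T_U$ consist of the vectors of $T$ supported in $U$. Given weights $r_j$, put $r(\nu,\nu')=\sum_jr_j\nu_j\nu_j'$. Let $q_U(\lambda)$ be the determinant of the form $r-\lambda G$ in a real basis of $T_U$. Types of very large fitness drop out of the spectral problem, in the following sense.

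\medskip\noindent\textbf{Statement 4.} \emph{For any $U$ and any weights $r_j\ge0$, $j\in U$, all roots of $q_U$ lie in the sector $|\im\lambda|\le\omega\,\re\lambda$.}

\medskip\noindent\emph{Proof.} Let first $U$ be the set of all types and all $r_j>0$. The equation $Er\nu=\lambda\nu$ says that $r\nu-\lambda G\nu$ is a constant vector. So the roots of $q_U$ form a relaxation spectrum, and the claim is the definition of $\omega$.

Next, take a basis of $T_U$ made of a basis of $T_{U\setminus j}$ and one vector $b_{jk}$. The weight $r_j$ enters only one diagonal entry of the matrix. Therefore
\begin{equation}
q_U/r_j\to q_{U\setminus j}\qquad(r_j\to\infty).  \label{lim}
\end{equation}
No $q_U$ vanishes identically, because $G_s$ is positive definite. The sector is closed, so by Hurwitz's theorem the claim passes from $U$ to $U\setminus j$. For the same reason it passes from positive to nonnegative weights. $\square$

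\medskip
On three types the weights can be chosen to cancel $G_s$ exactly. The choice is the star--triangle transformation of network theory.

\medskip\noindent\textbf{Statement 5.} \emph{If $|U|=3$, then for all $\nu,\nu'\in T_U$}
\[
|G_a(\nu,\nu')|\le\omega\sqrt{G(\nu,\nu)G(\nu',\nu')}.
\]
\emph{In particular $\omega=\kappa$ when $n=3$.}

\medskip\noindent\emph{Proof.} For $U=\{j,k,l\}$ put $r_j=\frac12(\rho_{jk}+\rho_{jl}-\rho_{kl})\ge0$, and define $r_k,r_l$ in the same way. The symmetric forms $r$ and $G_s$ take the same values on $b_{jk}$, $b_{kl}$ and $b_{jl}$. Hence they coincide on the plane $T_U$. In a $G_s$-orthonormal basis of this plane,
\[
r=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad G=\begin{pmatrix}1&\tau\\-\tau&1\end{pmatrix}
\]
for some real $\tau$. The roots of $q_U$ are $1/(1\pm i\tau)$, so $|\tau|\le\omega$ by Statement 4. This is the inequality claimed. For $n=3$ it gives $\kappa\le\omega$ by (\ref{kg}). $\square$

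\medskip
We can now formulate the classification.

\medskip\noindent\textbf{Statement 6.} \emph{The following conditions on $A$ are equivalent.}
\begin{itemize}
\item[(a)] \emph{$A$ is in detailed balance.}
\item[(b)] \emph{System (\ref{model}) is gradient in every potential landscape.}
\item[(c)] \emph{System (\ref{model}) is gradient in every constant landscape.}
\item[(d)] \emph{The matrix $LR$ has real spectrum for every positive diagonal matrix $R$.}
\item[(e)] \emph{System (\ref{ck}) is gradient for every $Z$.}
\end{itemize}

\noindent\emph{Proof.} By Statement 3, (a) implies (b) and (e). Clearly (b) implies (c), and (c) implies (d) by Statement 2.

Condition (d) means $\omega=0$. Statement 5 then gives $G_a(b_{jn},b_{kn})=0$ for all $j,k<n$. These vectors span $T$, so $G$ is symmetric. Hence $E$ is symmetric, which is (a). This last step is the round-trip criterion for reversibility \cite{ctw,ds}.

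It remains to derive (d) from (e). The equilibrium of (\ref{ck}) is the Perron vector of $L+Z$, with simple real eigenvalue $\lambda_1$. The derivative of the field there has the eigenvalues $\lambda_k-\lambda_1$, where the $\lambda_k$ are the other eigenvalues of $L+Z$. By Statement 2(i), $L+Z$ has real spectrum for every $Z$. So the homogeneous polynomial $p(z,t)=\det(Z+tL)$ is hyperbolic in the direction $e=(1,\dots,1,0)$. This means that $p(e)\neq0$ and that $p$ has only real zeros on every real line parallel to $e$.

By G{\aa}rding's theorem \cite{garding}, $p$ is then hyperbolic in every direction lying in the component of $\{p\ne0\}$ that contains $e$. The direction $(1/R_1,\dots,1/R_n,0)$ lies in this component. Hence $s\mapsto\det(sR^{-1}+L)$ has only real roots, which is (d). $\square$

\medskip
To make the criterion quantitative we have to bound $G_a$ on two disjoint pairs of types. Statement 5 does this only when the pairs are close in commute time. For distant pairs we bring their two relaxation modes into resonance, and choose the weights so that the symmetric coupling between the modes vanishes.

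\medskip\noindent\textbf{Statement 7.} \emph{For all $j\ne k$ and $l\ne m$,}
\[
|G_a(b_{jk},b_{lm})|\le6\,\omega\sqrt{\rho_{jk}\rho_{lm}} .
\]

\noindent\emph{Proof.} By Statement 5 we may assume that the four types are distinct. Label them $1,2,3,4$ so that $\rho:=\rho_{12}\ge\rho':=\rho_{34}$, and put $\Delta=\max\{\rho_{14},\rho_{24}\}$. For $\theta\in[0,1]$ consider the basis
\[
\nu_1=b_{12},\qquad\nu_2=b_{34},\qquad\nu_3=(1-\theta)b_{14}+\theta b_{24}
\]
of $T_{\{1,2,3,4\}}$, and put $M_{ij}=G(\nu_i,\nu_j)$. Applying Statement 5 to the two terms of $\nu_3$, we get
\begin{equation}
|G_a(\nu_1,\nu_3)|\le\omega\sqrt{\rho\Delta},\qquad|G_a(\nu_2,\nu_3)|\le\omega\sqrt{\rho'\Delta}.  \label{three}
\end{equation}
Since $\nu_1=b_{14}-b_{24}$, the second bound at $\theta=0$ and $\theta=1$ gives $|G_a(\nu_1,\nu_2)|\le2\omega\sqrt{\rho'\Delta}$. This suffices when $\Delta\le9\rho$.

From now on $\Delta>9\rho$. By (\ref{max}), $|M_{13}|$ and $|M_{31}|$ are at most $\rho$, and the other four off-diagonal entries have modulus at most $\rho'$. By the triangle inequality,
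\[
M_{33}=(1-\theta)\rho_{14}+\theta\rho_{24}-\theta(1-\theta)\rho\ge\Delta-\tfrac54\rho .
\]

\emph{Step 1: resonance.} Take the weights $(r_1,r_2,r_3,r_4)=(\theta p,(1-\theta)p,q,0)$. In our basis the form $r$ is $\diag(p,q,u)$ with $u=\theta(1-\theta)p$. For $p\in[\frac67\rho,\frac87\rho]$ we have $u\le\frac27\rho$ and
\[
d:=M_{33}-u\ge\Delta-2\rho>7\rho .
\]
The map $p\mapsto\rho-M_{13}M_{31}/d$ is a contraction of this interval into itself, uniformly in $\theta$. Let $p$ be its fixed point, which is continuous in $\theta$. Put $q=\rho'-M_{23}M_{32}/d$, so that $q\in[\frac67\rho',\frac87\rho']$. Then the matrix
\[
N_{ij}=M_{ij}-M_{i3}M_{3j}/d,\qquad i,j\in\{1,2\},
\]
has the diagonal entries $p$ and $q$.

\emph{Step 2: removal of the symmetric coupling.} At $\theta=0$ and $\theta=1$ we have $d=M_{33}$. There the vector $\phi=G(\nu_2-M_{32}\nu_3/d)$ satisfies $\nu_3^*\phi=0$ and $N_{12}=\phi_1-\phi_2$. For $\theta=0$ this gives $\phi_1=\phi_4$, while $E\phi\ge0$ outside $\{1,4\}$. By the maximum principle $\phi_1$ is the minimum of $\phi$, so $N_{12}\le0$. For $\theta=1$ the minimum is $\phi_2=\phi_4$, so $N_{12}\ge0$. Replacing $E$ by $E^*$ gives the same signs for $N_{21}$.

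We can therefore fix $\theta$ so that $N_{12}=-N_{21}$. Put $\tau=N_{12}/\sqrt{pq}$. Since $|N_{12}|\le\frac87\rho'$, we have $|\tau|\le\frac43$.

\emph{Step 3: a non-real root.} For $|z|\le2$ we have $|d-zu|>6\rho$. In the matrix $M-(1+z)\diag(p,q,u)$ take the Schur complement of the last diagonal entry, and multiply it on both sides by $\diag(p,q)^{-1/2}$. The result is
\begin{equation}
\begin{pmatrix}-z&\tau\\-\tau&-z\end{pmatrix}-z\,\Theta(z),\qquad\Theta(z)=\frac{u}{d(d-zu)}\,vw^*,  \label{schur}
\end{equation}
where $v=(M_{13}/\sqrt p,\,M_{23}/\sqrt q)$ and $w=(M_{31}/\sqrt p,\,M_{32}/\sqrt q)$ are column vectors. Both $|v|^2$ and $|w|^2$ are at most $\frac73\rho$, so $\|\Theta(z)\|\le\frac1{63}$.

Suppose $\tau\ne0$. On the circle $|z-i\tau|=|\tau|/10$, the first matrix in (\ref{schur}) has least singular value $|\tau|/10$, whereas $\|z\Theta\|\le1.1|\tau|/63<|\tau|/10$. Scaling $\Theta$ to zero and using the argument principle, we see that the determinant of (\ref{schur}) has a zero $z$ inside the circle. Then $1/(1+z)$ is a root of $q_{\{1,2,3,4\}}$. Statement 4 yields
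\[
0.9\,|\tau|\le|\im z|\le\omega(1+\re z)\le\tfrac{17}{15}\,\omega .
\]
Hence $|N_{12}|\le\frac87|\tau|\sqrt{\rho\rho'}\le\frac32\,\omega\sqrt{\rho\rho'}$. This also holds when $\tau=0$.

\emph{Step 4: conclusion.} By the definition of $N$,
\[
G_a(\nu_1,\nu_2)=N_{12}+\frac{M_{13}(M_{32}-M_{23})+M_{23}(M_{13}-M_{31})}{2d}.
\]
By (\ref{three}), the fraction has modulus at most
\[
\frac{2\sqrt{\rho\Delta}}{\Delta-2\rho}\;\omega\sqrt{\rho\rho'}\le\tfrac67\,\omega\sqrt{\rho\rho'} .
\]
Since $\frac32+\frac67<6$, the statement follows. $\square$

\medskip
Summing over pairs of edges, we arrive at the main estimate.

\medskip\noindent\textbf{Statement 8.} \emph{Every irreducible mutation matrix satisfies}
\[
\frac{\min\{\kappa,1/3\}}{5(n-1)}\le\omega\le\kappa .
\]

\noindent\emph{Proof.} The upper bound is in Statement 2. For the lower bound we may assume $(n-1)\omega\le1/15$, and we have to show that $\kappa\le5(n-1)\omega$.

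We eliminate the types one at a time. To eliminate $k$, put $d=E_{kk}$, $\alpha=E^*e_k$ and $\beta=Ee_k$. The matrix $E'=E-\beta\alpha^*/d$ has zero $k$-th row and column. On the remaining types it is again irreducible, with zero row and column sums and nonpositive off-diagonal entries. If $E\phi=\nu$ and $\nu_k=0$, then $E'\phi=\nu$. So the Green form of $E'$ is the restriction of $G$.

Let $\kappa'$ be the sector constant of $E'$. We claim that
\begin{equation}
\kappa\le2\kappa'+1 .  \label{step}
\end{equation}
Bounds on Schur complements of this kind are used in \cite{cohen}. For real $u$, the Cauchy--Schwarz inequality gives
\[
(\alpha^*u)^2+(\beta^*u)^2\le d\sum_{j\ne k}(|E_{kj}|+|E_{jk}|)(u_k-u_j)^2\le2d\;u^*E_su .
\]
It follows that $u^*E_s'u\le2\,u^*E_su$. It also follows that, for real $u$ and $v$,
\[
|u^*(E_a-E_a')v|=\frac{|(\beta^*u)(\alpha^*v)-(\alpha^*u)(\beta^*v)|}{2d}\le\sqrt{(u^*E_su)(v^*E_sv)} .
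\]
These two bounds prove (\ref{step}).

Next we estimate the Frobenius norm of the skew part of (\ref{ghat}). By (\ref{es}) and Statement 7,
\[
\|\widehat G_a\|_F^2=\sum_{j<k}\sum_{l<m}c_{jk}c_{lm}\,G_a(b_{jk},b_{lm})^2\le36\,\omega^2\Bigl(\sum_{j<k}c_{jk}\rho_{jk}\Bigr)^2 .
\]
The last sum equals $\Sp\widehat G\le n-1$. On the other hand, $\widehat G_a$ has the eigenvalues $\pm i\kappa/(1+\kappa^2)$. Hence
\begin{equation}
\frac{\kappa}{1+\kappa^2}\le3\sqrt2\,(n-1)\,\omega<\frac3{10}.  \label{dich}
\end{equation}
This argument uses only the bound of Statement 7 on the Green form, so (\ref{dich}) holds for every matrix in the elimination sequence. Each of their sector constants is therefore either less than $1/3$ or greater than $3$.

When two types remain, the sector constant is zero. By (\ref{step}), restoring one type takes a constant less than $1/3$ to a constant less than $5/3$. By induction all the constants are less than $1/3$. Now (\ref{dich}) gives $\kappa\le\frac{10}9\cdot3\sqrt2\,(n-1)\omega\le5(n-1)\omega$. $\square$

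\medskip
The dependence on $n$ cannot be removed. To see this we spread the irreversible current over many scales by means of a lacunary series, since a relaxation mode can follow only a few scales at each place.

\medskip\noindent\textbf{Statement 9.} \emph{There is an absolute constant $C$ such that for every $n\ge8$ there are mutation matrices with arbitrarily small $\kappa>0$ and $\omega\le C\kappa/\log n$.}

\medskip\noindent\emph{Proof.} Number the types by $j\in\mathbb{Z}/n\mathbb{Z}$. Let $B$ be the Laplacian of the ring, so that $u^*Bu=\sum_j|u_{j+1}-u_j|^2$. Put $m=\lfloor\log_2n\rfloor-1$ and define real vectors $\alpha,\beta$ by
\[
\alpha_j+i\beta_j=w(j/n),\qquad w(t)=\sum_{k=0}^{m-1}\frac{\exp(2\pi i\,2^kt)}{2\pi\,2^k}.
\]
In these formulas $\pi$ is the usual constant. All frequencies $2^k$ are at most $n/4$. Orthogonality of Fourier modes gives $\alpha^*B\beta=0$ and
\begin{equation}
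\alpha^*B\alpha=\beta^*B\beta=\frac1{2n}\sum_{k<m}\Bigl(\frac{\sin(\pi2^k/n)}{\pi2^k/n}\Bigr)^2\ge\frac{2m}{5n}.  \label{norm}
\end{equation}

Call a real vector $u$ \emph{admissible} if $u_j(Bu)_j\ge0$ for all $j$. We first show that an admissible $u$ satisfies
\begin{equation}
|\alpha^*Bu|,\ |\beta^*Bu|\le14\sqrt{u^*Bu/n}.  \label{corr}
\end{equation}
Interpolate the values $u_j$ linearly between the points $j/n$ of $\mathbb{R}/\mathbb{Z}$, and let $g$ be the derivative of the interpolant. Then
\[
\int g^2\,dt=n\,u^*Bu,\qquad\int g\,w'\,dt=n(\alpha^*Bu+i\beta^*Bu).
\]
The interpolant is concave where it is positive and convex where it is negative. If it has no zero, it is constant and (\ref{corr}) is trivial. Otherwise $g$ is monotone with mean zero on each maximal interval $I$ free of zeros, and $g=0$ almost everywhere outside these intervals.

Let $\ell$ be the length of $I$, and let $\|g\|$ be the norm in $L^2(I)$. Let $\psi(t)$ be $\cos(2\pi2^kt)$ or $\sin(2\pi2^kt)$. If $2^k\ell\le1$, we subtract from $\psi$ its value at the midpoint of $I$ and obtain
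\[
\Bigl|\int_Ig\psi\,dt\Bigr|\le\pi2^k\ell^{3/2}\|g\|.
\]
If $2^k\ell>1$, cut off the two end pieces of $I$ of length $\delta=2^{-k-1}$. Together they contribute at most $2^{-k/2}\|g\|$. On the middle piece $|g|\le\|g\|/\sqrt\delta$ by monotonicity. The integral of $\psi$ over any interval has modulus at most $2^{-k}/\pi$. By the second mean value theorem, the middle piece also contributes at most $2^{-k/2}\|g\|$.

Summing over $k$ gives at most $(2\pi+7)\sqrt\ell\,\|g\|\le14\sqrt\ell\,\|g\|$. Summing over $I$ with the Cauchy--Schwarz inequality proves (\ref{corr}).

Now put
\[
Y=\frac{B(\alpha\beta^*-\beta\alpha^*)B}{\alpha^*B\alpha},\qquad E^\eta=B+\eta(\Lambda+Y),\qquad\eta>0,
\]
where $\Lambda$ is the Laplacian of the complete graph with edge weight $\max|Y_{jk}|$. The matrix $E^\eta$ has zero row and column sums and nonpositive off-diagonal entries. So it is the flux matrix of an irreducible mutation matrix with uniform stationary vector. Since $\|B^{-1/2}YB^{-1/2}\|=1$ on $T$, its sector constant satisfies $\kappa/\eta\to1$ as $\eta\to0$.

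Take any sequence $\eta\to0$, any constant landscapes $r$, and any eigenvalues $\lambda$ in their relaxation spectra. Let $f=u+iv$ be as in (\ref{ray}), normalized by $f^*Bf=1$. Then (\ref{ray}) gives
\[
|\im\lambda|/\re\lambda\le2\eta\,|u^*Yv| .
\]
The vectors $f$ are bounded, because $f^*Bf=1$ and $\sum_jf_j/r_j=0$. Moreover $\chi=\arg\lambda\to0$ and $e^{-i\chi}(E^\eta f)_j=|\lambda|f_j/r_j$. Taking real and imaginary parts, we see that every limit point of $(u,v)$ is a pair of admissible vectors. For such a pair, (\ref{norm}) and (\ref{corr}) give
\[
2|u^*Yv|\le4\cdot\frac{490}{m}\sqrt{(u^*Bu)(v^*Bv)}\le\frac{980}{m}.
\]
The landscapes and eigenvalues were arbitrary, so $\limsup_{\eta\to0}\omega/\kappa\le980/m$. $\square$

\section{Discussion of the quasispecies dynamics}

Statement 6 gives a simple test for (\ref{model}). The usual mutation matrix for bit strings is symmetric, so it passes the test and the flow is gradient in all potential landscapes. If detailed balance fails, however slightly, some triple of types has $\tau\ne0$ in the proof of Statement 5. Give these three types fitnesses close to $\pi_jr_j$, with the weights of that proof, and give the other types suitably large fitnesses. The population then relaxes with damped oscillations, and no metric makes the flow gradient. Non-real eigenvalues persist under perturbation, so such landscapes fill an open set.

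It is essential that the landscape be allowed to vary. Every irreducible $A$ also has an open set of constant landscapes in which (\ref{model}) is gradient. This follows by the scale separation argument of Fisher and Fuller \cite{ff}. If $q_{U\setminus j}$ has simple real roots, then by (\ref{lim}) so does $q_U$ for large $r_j$. Starting from two types, we reach a landscape with simple real relaxation spectrum, and the splitting built in Statement 2(ii) then has $\Omega=0$.

Let us compare this with Eigen's equation
\[
dx/dt=ARx-\Bigl(\sum_jR_jx_j\Bigr)x,
\]
where $R$ is constant and the columns of $A$ sum to one. For this equation the analogue of Statement 6 is false. Let $A$ be obtained by normalizing the columns of
\[
\begin{pmatrix}1&1&1\\1&2&4\\1&3&9\end{pmatrix}.
\]
Then $a_{12}a_{23}a_{31}/(a_{21}a_{32}a_{13})=4/3$, so detailed balance fails. But all minors of $AR$ are positive for every positive diagonal $R$. By the Gantmacher--Krein theorem \cite{gk}, such a matrix has simple positive eigenvalues. Write $AR=QDQ^{-1}$ with $D$ real diagonal and put $y=Q^{-1}x$. The equation becomes the double bracket flow (\ref{db}), so it is gradient in every constant landscape. Thus gradient structure detects the reversibility of mutation in (\ref{model}) and in the Crow--Kimura model, but not in Eigen's.

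One question remains open. By Statements 8 and 9, the supremum of $\kappa/\omega$ over mutation matrices with $0<\kappa\le1/3$ lies between $c\log n$ and $5(n-1)$. We have not determined its order of growth.

\begin{thebibliography}{99}

\bibitem{eigen} M. Eigen, Selforganization of matter and the evolution of biological macromolecules, Naturwissenschaften 58 (1971), 465--523.

\bibitem{gp} V. V. Gafiychuk and A. K. Prykarpatsky, The properties of quasispecies dynamics in molecular evolution, arXiv:cond-mat/0309631.

\bibitem{hof} J. Hofbauer, The selection mutation equation, J. Math. Biol. 23 (1985), 41--53.

\bibitem{maas} J. Maas, Gradient flows of the entropy for finite Markov chains, J. Funct. Anal. 261 (2011), 2250--2292.

\bibitem{mielke} A. Mielke, A gradient structure for reaction--diffusion systems and for energy-drift-diffusion systems, Nonlinearity 24 (2011), 1329--1346.

\bibitem{chlz} S.-N. Chow, W. Huang, Y. Li and H. Zhou, Fokker--Planck equations for a free energy functional or Markov process on a graph, Arch. Ration. Mech. Anal. 203 (2012), 969--1008.

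\bibitem{efls} M. Erbar, M. Fathi, V. Laschos and A. Schlichting, Gradient flow structure for McKean--Vlasov equations on discrete spaces, Discrete Contin. Dyn. Syst. 36 (2016), 6799--6833.

\bibitem{dietert} H. Dietert, Characterisation of gradient flows on finite state Markov chains, Electron. Commun. Probab. 20 (2015), no. 29.

\bibitem{bm} M. Brooks and J. Maas, Characterisation of gradient flows for a given functional, arXiv:2209.11149.

\bibitem{andrieux} D. Andrieux, Spectral signature of nonequilibrium conditions, arXiv:1103.2243.

\bibitem{oik} N. Ohga, S. Ito and A. Kolchinsky, Thermodynamic bound on the asymmetry of cross-correlations, Phys. Rev. Lett. 131 (2023), 077101.

\bibitem{xu} G.-H. Xu, A. Kolchinsky, J.-C. Delvenne and S. Ito, Thermodynamic geometric constraint on the spectrum of Markov rate matrices, arXiv:2507.08938.

\bibitem{koi} A. Kolchinsky, N. Ohga and S. Ito, Cycle affinity and winding localize eigenvalues of Markov generators, arXiv:2605.15884.

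\bibitem{jia} C. Jia, Fundamental bounds on the oscillation efficiency of Markov networks, arXiv:2610.23310.

\bibitem{ck} J. F. Crow and M. Kimura, An Introduction to Population Genetics Theory, Harper and Row, 1970.

\bibitem{brockett} R. W. Brockett, Dynamical systems that sort lists, diagonalize matrices, and solve linear programming problems, Linear Algebra Appl. 146 (1991), 79--91.

\bibitem{ds} P. G. Doyle and J. Steiner, Commuting time geometry of ergodic Markov chains, arXiv:1107.2612.

\bibitem{ctw} D. Coppersmith, P. Tetali and P. Winkler, Collisions among random walks on a graph, SIAM J. Discrete Math. 6 (1993), 363--374.

\bibitem{garding} L. G{\aa}rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959), 957--965.

\bibitem{cohen} M. B. Cohen, J. Kelner, R. Kyng, J. Peebles, R. Peng, A. B. Rao and A. Sidford, Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations, arXiv:1811.10722.

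\bibitem{ff} M. E. Fisher and A. T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes, Proc. Cambridge Philos. Soc. 54 (1958), 417--425.

\bibitem{gk} F. R. Gantmacher and M. G. Krein, Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, AMS Chelsea, 2002.

\end{thebibliography}

\end{document}
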